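\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Lo}{L_\text{osc}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Reversing Delocalization in Neutrino Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neutrino oscillations are usually considered lost once the source is longer than the oscillation length $\Lo$. It is shown that the relevant size is instead the length $\Lambda$ of the longest light-ray segment inside the space-time region of emission. For any quantum source with a smooth spectrum, the neutrino arrival times and positions recover a visibility of at least $\cos(\pi\Lambda/\Lo)$, up to detector resolution and an explicit small correction. This bound is sharp. For incoherent sources the best visibility over all measurements on the neutrino is determined. In a bunched beam the bunch duration takes over the role of the decay pipe length, so that delocalization can be both scanned and undone in one run with a fixed pipe.
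\end{abstract}

\section{Introduction}

The wave packet theory of neutrino oscillations contains a localization condition: two mass eigenstates cease to interfere when the production region is large compared with their oscillation length~\cite{Kayser,Beuthe}. Zhuridov~\cite{Zhuridov} proposed to test this condition with an eV-scale sterile neutrino by varying the length of a decay pipe, and described the loss by a Gaussian factor. The time-integrated probability for a pipe was calculated in Refs.~\cite{HS,AHS}, where the sums of amplitudes and of probabilities over the decay point were shown to agree for pointlike pions. Its oscillating part falls as the inverse length of the source. Mixed pion states were treated in Ref.~\cite{Jones}. The covariant form of the condition is $|\Delta E\,\delta t-\Delta{\bf p}\cdot\delta{\bf x}|\ll1$, and a cancellation between its two terms is normally put aside as accidental~\cite{Akhmedov}. Sensitivity studies accordingly average over the decay point~\cite{PP}, unless each decay is tagged by instruments in the beam line~\cite{nuSCOPE}.

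In this paper we show that the cancellation can be arranged in the data analysis, and we find how far it can be taken. Theorem~\ref{th:1} replaces the localization condition by $\Lambda<\Lo/2$, with $\Lambda$ the extent of the source along light rays. It holds in $3+1$ dimensions and assumes nothing about wave packets or the coherence of the source. Theorem~\ref{th:2} gives, to all orders in the oscillation phase, the largest visibility that any measurement can recover from an incoherent source. It implies that Theorem~\ref{th:1} is sharp. Theorem~\ref{th:3} shows, in a collinear model with coherent decay along the pipe, that the arrival time is an optimal observable and gives a visibility bounded below independently of the pipe length. The damping found in Refs.~\cite{Zhuridov,HS,AHS} is therefore reversible, and only the neutrino has to be detected.

Several ingredients are known. The oscillation phase for a single moving parent depends on the detection time~\cite{Dolgov,AHS}, and extended emission at constant relative phase was discussed in Ref.~\cite{DeLeo}. The delay of a neutrino relative to the beam was proposed as an energy tag in Refs.~\cite{GS,Angelico}, the first of which relates it to the decay point. The description of a source by its Fourier transform on a hyperplane of momentum differences is familiar from intensity interferometry~\cite{HJ}. The optimization of visibility over ways of sorting events comes from the theory of quantum erasure~\cite{EB}. To our knowledge the three theorems are new.

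Section~\ref{sec:wp} defines the neutrino state and its visibility. The general results are proved in section~\ref{sec:loc} and applied to short-baseline experiments in section~\ref{sec:time}.

\section{Neutrino wave packets}\label{sec:wp}

Consider a neutrino $\nu_\alpha$ that propagates in vacuum and is detected in the plane $z=L$. Write a space-time point as $X=(Y,z)$ with $Y=(t,x,y)$, and label a forward-moving neutrino by $k=(E,p_x,p_y)$. The four-momentum of $\nu_j$ is
\begin{equation}
 p_j(k)=(k,P_j(k)),\qquad P_j(k)=\sqrt{E^2-p_x^2-p_y^2-m_j^2}.
\end{equation}
Dots denote Minkowski products, $k\cdot Y=Et-p_xx-p_yy$ and $p_j\cdot X=k\cdot Y-P_jz$, while $|k|$ and $|Y|$ are Euclidean lengths.

Let $J(X)$ be the weak current of the source applied to its initial state. It is a vector in the Hilbert space $\mathcal H$ of everything except the neutrino: the recoil particles, the medium, and a system that purifies the initial state if that state is mixed. We take $J$ to be integrable. To first order in the weak interaction the state at the detector is $\sum_jU^*_{\alpha j}\psi_j|\nu_j\rangle$, where
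\begin{equation}\label{eq:psi}
 \psi_j(k)=c(k)\,e^{iP_j(k)L}\,\hat J(p_j(k)),\qquad \hat J(p)=\int d^4X\,e^{ip\cdot X}J(X).
\end{equation}
The smooth function $c\ge0$ collects the flux factor, spin factors and the acceptance. It vanishes outside a compact convex window $W$ on which $P_j>0$. As usual we neglect the neutrino masses in $c$ and in the total yields, so that $\|\psi_j\|=1$. The masses are kept in all phases.

Take two mass eigenstates with $\Delta m^2=m_2^2-m_1^2>0$, and put $\varrho=\Tr_{\mathcal H}|\psi_2\rangle\langle\psi_1|$. Suppose that the events are sorted by a flavor-blind measurement on the neutrino, described by positive operators with $\sum_o\Pi_o=1$. In the class $o$ the interference term for flavor $\beta$ is $2\,\text{Re}[U^*_{\alpha2}U_{\beta2}U_{\alpha1}U^*_{\beta1}\Tr\Pi_o\varrho]$. The mean visibility of the sorted sample is thus
\begin{equation}
 V=\sum_o|\Tr\Pi_o\varrho| ,
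\end{equation}
with $V=1$ for undamped and $V=0$ for fully averaged oscillations. The conventional analysis does not sort and obtains $V_0=|\Tr\varrho|$. We denote by $V_\text{max}$ the supremum of $V$ over all measurements. We shall use two standard properties of the trace norm, valid for any trace-class operator $R$ and any vectors $A,A'$:
\begin{equation}\label{eq:trace}
 \sum_o|\Tr\Pi_oR|\le\|R\|_1,\qquad \big\|\Tr_{\mathcal H}|A\rangle\langle A'|\big\|_1\le\|A\|\,\|A'\| .
\end{equation}

The simplest sorting is by the arrival time and position $Y$. The wave packets in this variable are $\psi_j(Y)=(2\pi)^{-3/2}\int d^3k\,e^{-ik\cdot Y}\psi_j(k)$, and $V=\int d^3Y|\langle\psi_1(Y),\psi_2(Y)\rangle|$. Hence $V\ge|C(\kappa)|$ for every Fourier component
\begin{equation}\label{eq:C}
 C(\kappa)=\int d^3Y e^{i\kappa\cdot Y}\langle\psi_1(Y),\psi_2(Y)\rangle
 =\int d^3k\,c(k)c(k+\kappa)\,e^{iq_zL}\langle\hat J(p_1),\hat J(p_1+q)\rangle ,
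\end{equation}
where
\begin{equation}\label{eq:q}
 q=(\kappa,q_z),\qquad q_z(k)=P_2(k+\kappa)-P_1(k)\approx\frac{k\cdot\kappa-\Delta m^2/2}{P_1(k)} .
\end{equation}
The unsorted rate is the component $\kappa=0$, in which only equal energies interfere~\cite{Stodolsky}. In general the mass shells fix just one combination of the components of $q$, namely $2p_1\cdot q\approx\Delta m^2$. The other three can be chosen after the data have been taken.

We need one property of the inclusive spectrum of the source. Denote by
\begin{equation}
 N(\lambda)=\int d^3k\,c(k)c(k+\kappa)\,\|\hat J(p_1+\lambda q)\|^2
\end{equation}
the yield into the window when the emitted momentum is displaced by $\lambda q$, and let $M>0$ be such that
\begin{equation}\label{eq:M}
 N(\lambda)\le N(0)\,(1+|\lambda|/M)^2\qquad\text{for all real }\lambda .
\end{equation}
In the applications below $|q|\lesssim10^{-6}$\,eV. If the yield and the acceptance vary on the scale of 1\,MeV, then $M\sim10^{12}$, and $N(0)=1$ to an accuracy of order $10^{-12}$. Some condition of this kind is unavoidable, because a current $J=(\Box+m_2^2)J_0$ emits no $\nu_2$ however small its support is.

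\section{Neutrino localization}\label{sec:loc}

Let $J$ vanish outside a compact convex space-time region $S$ that has nonempty interior and lies in $L-D\le z\le L$. Fix a central momentum $p=p_1(k_c)$ with $k_c\in W$, and put $\Lo=4\pi|{\bf p}|/\Delta m^2$. Denote by $\Lambda$ the greatest spatial length of a segment that is parallel to $p$ and contained in $S$. For ultrarelativistic neutrinos such segments are light rays.

\begin{theorem}\label{th:1}
Let $Q=(\kappa,Q_z)$ satisfy $2p\cdot Q=\Delta m^2$, and let Eq.~\eqref{eq:M} hold for this $\kappa$. Put
\[
 \sigma_Q=\tfrac12\Big(\max_S Q\cdot X-\min_S Q\cdot X\Big),\qquad
 \eta=D\max_{k}|q_z(k)-Q_z|,\qquad \epsilon=\frac{3}{(2M)^{1/3}},
\]
where $k$ and $k+\kappa$ range over $W$. If $\sigma_Q+\eta+\epsilon\le\pi/2$, then
\begin{equation}\label{eq:cos}
 |C(\kappa)|\ge N(0)\cos(\sigma_Q+\eta+\epsilon).
\end{equation}
Moreover, the minimum of $\sigma_Q$ over the hyperplane $2p\cdot Q=\Delta m^2$ is attained and equals $\pi\Lambda/\Lo$.
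\end{theorem}

The term $\eta$ is the ordinary effect of energy and angular resolution, and is negligible for a narrow enough window. For $M=10^{12}$ we have $\epsilon<3\times10^{-4}$. Apart from these terms the theorem says that $V\ge\cos(\pi\Lambda/\Lo)$.

\begin{proof}
We use the inequality of Duffin and Schaeffer~\cite{DS}: if an entire function $f$ of exponential type at most $\tau$ is real and satisfies $|f|\le1$ on the real axis, then $f'^2+\tau^2f^2\le\tau^2$ there. It follows that $|\arccos f(1)-\arccos f(0)|\le\tau$.

Consider the phase
\[
 \varphi(k,X)=\kappa\cdot Y+q_z(k)(L-z)=Q\cdot X+Q_zL+(q_z(k)-Q_z)(L-z).
\]
For $X\in S$ it differs from a constant $\varphi_0$ by at most $\sigma=\sigma_Q+\eta$. Define
\[
 \Phi_\lambda(k)=\sqrt{c(k)c(k+\kappa)}\int d^4X\,J(X)\,e^{ip_1\cdot X}\,e^{i\lambda(\varphi-\varphi_0)} .
\]
Then $\|\Phi_\lambda\|^2=N(\lambda)$ for real $\lambda$, and $C(\kappa)=e^{i\varphi_0}\langle\Phi_0,\Phi_1\rangle$ by Eq.~\eqref{eq:C}. As a function of $\lambda$, the product $\langle\Phi_0,\Phi_\lambda\rangle$ is the Fourier transform of a finite complex measure on $[-\sigma,\sigma]$, and so is its real part. Therefore, for $r>0$,
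\[
 f(\lambda)=\frac{\text{Re}\langle\Phi_0,\Phi_\lambda\rangle}{N(0)(1+r/M)}\;\frac{\sin(\lambda/r)}{\lambda/r}
\]
extends to an entire function of type at most $\sigma+1/r$. The Schwarz inequality and Eq.~\eqref{eq:M} give, for real $\lambda$,
\[
 |f(\lambda)|\le\frac{(1+|\lambda|/M)\min(1,r/|\lambda|)}{1+r/M}\le1 .
\]
Since $f(0)=(1+r/M)^{-1}$ and $\sec x\ge1+x^2/2$ on $[0,\pi/2)$, we have $\arccos f(0)\le\sqrt{2r/M}$. With $r=(2M)^{1/3}$ we obtain
\[
 \arccos f(1)\le\sqrt{2r/M}+\sigma+1/r=\sigma+\epsilon .
\]
Thus $f(1)\ge\cos(\sigma+\epsilon)\ge0$. As $0<r\sin(1/r)\le1$, this gives $\text{Re}\langle\Phi_0,\Phi_1\rangle\ge N(0)f(1)$, which proves Eq.~\eqref{eq:cos}.

For the last statement put $d_0=\Lambda p/|{\bf p}|$. Every admissible $Q$ has $Q\cdot d_0=2\pi\Lambda/\Lo$, and $d_0$ is a difference of two points of $S$. Hence $\sigma_Q\ge\pi\Lambda/\Lo$. The set $S-S$ of all such differences is convex and has the origin as an interior point. By the definition of $\Lambda$, the point $d_0$ lies on its boundary. A supporting hyperplane at $d_0$ provides a vector $e$ with $e\cdot d\le e\cdot d_0$ on $S-S$ and $e\cdot d_0>0$. The choice $Q=\Delta m^2e/(2e\cdot p)$ then gives equality.
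\end{proof}

We turn to the part of the damping that cannot be undone. Consider an incoherent source, in which an arbitrary elementary current $J_0$ is translated by a random vector $X$. Let $X$ have probability density $n(Y,z)$, supported in $L-D\le z\le L$. With $A_j(k)=c(k)\hat J_0(p_j(k))$ and $\|A_j\|=1$, Eq.~\eqref{eq:psi} gives
\begin{equation}\label{eq:mix}
 \varrho=\int d^4X\,n(X)\,\Tr_{\mathcal H}|T_2A_2\rangle\langle T_1A_1|,\qquad T_j=e^{ik\cdot Y+iP_j(k)(L-z)} .
\end{equation}
The oscillation phase integrated along the ray that arrives at $Y$ with momentum $k$ defines
\begin{equation}\label{eq:ray}
 F(k,Y)=\int dz\;n\Big(Y-(L-z)\frac{k}{P_1},\,z\Big)\,e^{-i(P_1-P_2)(L-z)},\qquad V_\text{ray}(k)=\int d^3Y\,|F(k,Y)|\le1 .
\end{equation}
To average $V_\text{ray}$ over the spectrum, choose $\delta>0$ and put $\chi(k)=(2\pi\delta^2)^{-3/4}e^{-|k-k_0|^2/4\delta^2}$. Let $\bar k$ be the point of $W$ closest to $k_0$, and define
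\begin{equation}
 \bar V=\int d^3k_0\,\|\chi A_1\|\,\|\chi A_2\|\;V_\text{ray}(\bar k).
\end{equation}
Since $\int d^3k_0\,\chi^2=1$, the total weight is at most one, and it equals one if $A_1=A_2$.

The errors involve four constants. Let $G$ satisfy $\int d^4X\,|n(Y+d,z)-n(Y,z)|\le G|d|$ for all $d$, so that $1/G$ is the scale on which $n$ varies. Let $H_1$ bound $|\nabla P_2-\nabla P_1|$ on $W$, and let $H_2$ bound the norms of the Hessians of $P_1$ and $P_2$ there. Finally, let $\sigma_x=\|\nabla_kA_1\|$ be the rms size of the elementary wave packet.

\begin{theorem}\label{th:2}
With $\epsilon'=G/\delta+2DH_1\delta+4DH_2\delta^2$,
\begin{equation}\label{eq:opt}
 \bar V-\epsilon'-G\sigma_x-2\|A_1-A_2\|\;\le\;V_\text{max}\;\le\;\bar V+\epsilon' .
\end{equation}
\end{theorem}

Near the $z$ axis $H_1\approx\Delta m^2/2E^2$ and $H_2\approx1/E$. For $E=200$\,MeV, $D=100$\,m, $1/G=1$\,cm and an eV-scale splitting, the choice $\delta=0.01$\,eV gives $\epsilon'\approx3\times10^{-3}$. The remaining terms are negligible for a microscopic elementary source. Thus only averaging along a ray is irreversible.

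\begin{proof}
\emph{Localization in momentum.} The operation $\varrho\to\int d^3k_0\,\chi\varrho\chi$ multiplies the kernel of $\varrho$ by $e^{-|k-k'|^2/8\delta^2}$. By Eq.~\eqref{eq:mix} this is the same as convolving $n$ in $Y$ with a Gaussian of standard deviation $1/2\delta$ in each direction. With Eq.~\eqref{eq:trace} we get
\begin{equation}\label{eq:step1}
 \Big\|\varrho-\int d^3k_0\,\chi\varrho\chi\Big\|_1\le\frac{\sqrt3\,G}{2\delta}.
\end{equation}

\emph{Linearization.} For $k\in W$ write $P_j(k)=P_j(\bar k)+(k-\bar k)\cdot\bar k/P_1(\bar k)+r_j(k)$. Convexity of $W$ gives $|k-\bar k|\le|k-k_0|$, so that
\[
 |r_j|\le H_1|k-k_0|+\tfrac12H_2|k-k_0|^2 .
\]
Let $\varrho'_{k_0}$ be $\chi\varrho\chi$ with $r_1$ and $r_2$ omitted from $T_1$ and $T_2$. The omission changes the vector $\chi T_jA_j$ by at most $D\|r_j\chi A_j\|$. Under the weight $\chi^2d^3k_0$ the means of $|k-k_0|^2$ and $|k-k_0|^4$ are $3\delta^2$ and $15\delta^4$. Equation~\eqref{eq:trace} and the Schwarz inequality in $k_0$ therefore give
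\begin{equation}\label{eq:step2}
 \int d^3k_0\,\|\chi\varrho\chi-\varrho'_{k_0}\|_1\le D\big(\sqrt3\,H_1\delta+\sqrt{15}\,H_2\delta^2\big),
\end{equation}
where we used that the term with $H_1$ occurs only in $r_2$. After the omission $T_j$ is, up to a $k$-independent phase, the translation by $Y'=Y+(L-z)\bar k/P_1(\bar k)$. Integrating over $z$ at fixed $Y'$ we find
\begin{equation}\label{eq:rhoprime}
 \varrho'_{k_0}=\int d^3Y'\,F(\bar k,Y')\;e^{ik\cdot Y'}\,\big(\Tr_{\mathcal H}|\chi A_2\rangle\langle\chi A_1|\big)\,e^{-ik\cdot Y'} .
\end{equation}

\emph{Upper bound.} Equation~\eqref{eq:rhoprime} gives $\|\varrho'_{k_0}\|_1\le V_\text{ray}(\bar k)\|\chi A_1\|\|\chi A_2\|$. Adding the errors \eqref{eq:step1} and \eqref{eq:step2}, we obtain $V_\text{max}\le\|\varrho\|_1\le\bar V+\epsilon'$.

\emph{Lower bound.} Use the measurement $\Pi_{k_0,Y}=\chi|Y\rangle\langle Y|\chi$, for which
\[
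 V=\int d^3k_0\,d^3Y\,|\langle Y|\chi\varrho\chi|Y\rangle| .
\]
Replacing $\chi\varrho\chi$ by $\varrho'_{k_0}$ changes $V$ by at most the amount \eqref{eq:step2}. Replacing $A_2$ by $A_1$ in Eq.~\eqref{eq:rhoprime} changes it by at most $\|A_1-A_2\|$. The diagonal element is then the convolution $F*\mu$, where $\mu(Y)\ge0$ is the position density of $\chi A_1$. The bound $G|d|$ on translations holds for $F$ as it does for $n$, so
\[
 \int d^3Y\,|F*\mu|\ge\|\chi A_1\|^2\,V_\text{ray}(\bar k)-G\int d^3Y\,\mu(Y)|Y| .
\]
The integral of the first term over $k_0$ is at least $\bar V-\|A_1-A_2\|$. For the second term, $\int d^3k_0\,\chi\nabla\chi=0$ gives
\[
 \int d^3k_0\,d^3Y\,\mu\,|Y|\le\Big(\int d^3k_0\,\|\nabla_k(\chi A_1)\|^2\Big)^{1/2}=\Big(\frac{3}{4\delta^2}+\sigma_x^2\Big)^{1/2}\le\frac1\delta+\sigma_x .
\]
Collecting the errors proves the left inequality in Eq.~\eqref{eq:opt}.
\end{proof}

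Theorem~\ref{th:2} shows that Theorem~\ref{th:1} is sharp for every region $S$. Take $\Lambda'<\Lambda$ and two interior points of $S$ that lie on one ray at a distance $\Lambda'$. Let $n$ consist of two identical small smooth bumps around these points, and let $J_0$ be microscopic. The two contributions to $F(k_c,Y)$ differ only by the phase $2\pi\Lambda'/\Lo$, so that
\begin{equation}
 V_\text{ray}(k_c)\le|\cos(\pi\Lambda'/\Lo)| .
\end{equation}
Since $V_\text{ray}$ is continuous in $k$, in the limit of a narrow window no measurement exceeds this value by more than $\epsilon'$. For $\Lambda\le\Lo/2$ we let $\Lambda'$ approach $\Lambda$. For $\Lambda>\Lo/2$ we take $\Lambda'=\Lo/2$, and the oscillation is lost in all measurements. Up to the corrections displayed above, a region thus guarantees recoverable oscillations for all sources inside it if and only if
\begin{equation}\label{eq:cond}
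 \Lambda<\Lo/2 .
\end{equation}

\section{Neutrino timing}\label{sec:time}

Consider a bunch of parent particles with velocity $v$, duration $T$ and diameter $d$ in a pipe of length $\ell$. The emission region is given by $0\le z\le\ell$, $|t-z/v|\le T/2$ and $x^2+y^2\le d^2/4$. For ultrarelativistic neutrinos emitted at an angle $\vartheta$,
\begin{equation}\label{eq:Lambda}
 \Lambda=\min\Big(\frac{\ell}{\cos\vartheta},\;\frac{vT}{|\cos\vartheta-v|},\;\frac{d}{\sin\vartheta}\Big).
\end{equation}
The usual localization condition contains only the first entry. On the axis the second entry is $T/a$, where $a=1/v-1$. This is the distance a neutrino needs to overtake the bunch.

Put $\Delta=\Delta m^2/2E=2\pi/\Lo$. The vector that corresponds to the second entry is $Q=-(\Delta/a)(1,0,0,1/v)$, so the oscillation appears as a beat in the arrival time with angular frequency $\Delta/a$. By Eq.~\eqref{eq:q}, a window with half-widths $\delta E$ and $\delta\vartheta$ has $\eta\approx\Delta D\,(\delta E/E+\delta\vartheta^2/2a)$. Theorem~\ref{th:1} guarantees this beat for any state of the parents, whatever their collisions with the gas in the pipe, as long as the decays stay inside the region above and Eq.~\eqref{eq:M} holds.

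To obtain the shape of the signal we use the collinear approximation without spreading or separation of wave packets, as in Ref.~\cite{AHS}. Denote $s=t-z/v$. A parent has a normalized envelope $\xi(s-s_0)$ with $\sigma_\pi^2=\int ds\,s^2|\xi(s)|^2$, and the entrance times $s_0$ have probability density $B_0$. The bunch profile $B=B_0*|\xi|^2$ is taken to have zero mean and rms width $\sigma_t$. The decay points have the density
\begin{equation}
 h(z)=\frac{e^{-z/l_d}}{l_d\,(1-e^{-\ell/l_d})},\qquad0\le z\le\ell,
\end{equation}
where $l_d$ is the decay length, and $h=0$ elsewhere. The total variation of $h$ is $2h(0)$.

The neutrino keeps the value of $u=t-z$ that it had at the decay. The recoil particle, with velocity $v_r$, keeps $w=t-z/v_r$. Thus $u=s+az$ and $w=s+bz$ with $b=1/v-1/v_r$, and we assume $b\ne0,a$. Each pair $(u,w)$ is fed by a single decay point. We factor out the carrier waves fixed by energy-momentum conservation for $\nu_1$. The coherent sum over the pipe is then
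\begin{equation}\label{eq:Psi}
 \Psi_j(u,w)=\frac{\xi(s-s_0)\,g_j(z)}{\sqrt{|a-b|}},\qquad g_j(z)=\sqrt{h(z)}\,e^{-i\Delta_j(L-z)},
\end{equation}
with $\Delta_1=0$ and $\Delta_2=\Delta$. At fixed $u$ we have $dw=|a-b|\,dz$. Integration of $\Psi_1^*\Psi_2$ over $w$ and averaging over $s_0$ give the interference term at the delay $u$,
\begin{equation}\label{eq:I}
 I(u)=\int dz\,h(z)\,B(u-az)\,e^{-i\Delta(L-z)} .
\end{equation}
Denote Fourier transforms by $\tilde h(\Delta)=\int dz\,h(z)e^{i\Delta z}$. The integral of Eq.~\eqref{eq:I} over $u$ reproduces the result of Refs.~\cite{HS,AHS},\footnote{Ref.~\cite{AHS} treats finite pion packets differently and finds an additional correction of order $\sigma_\pi/[(1-v)\Lo]$. It is about $10^{-6}$ or less for the pion beams considered below.}
\begin{equation}\label{eq:V0}
 V_0=|\tilde h(\Delta)|=\frac{|1-e^{-\ell/l_d+i\Delta\ell}|}{(1-e^{-\ell/l_d})\sqrt{1+\Delta^2l_d^2}}\le\frac{2h(0)}{\Delta},
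\end{equation}
which vanishes for a long source. Sorting by the arrival time gives instead $V_t=\int du\,|I(u)|$.

\begin{theorem}\label{th:3}
In the model \eqref{eq:Psi}, for every pipe length and every envelope $\xi$,
\begin{gather}
 |\tilde B(\Delta/a)|\le V_t\le|\tilde B(\Delta/a)|+2h(0)\,\sigma_t/a,\label{eq:Vt}\\
 V_\text{max}\le V_t+\int ds\,|B-B_0|+2\sqrt{2h(0)\sigma_\pi/|b|}+\Delta\,\sigma_\pi/|b| .\label{eq:Vmax}
\end{gather}
\end{theorem}

\begin{proof}
In terms of $s=u-az$, Eq.~\eqref{eq:I} reads
\[
 I(u)=\frac{e^{-i\Delta L+i\Delta u/a}}{a}\int ds\,B(s)\,e^{-i\Delta s/a}\,h\Big(\frac{u-s}{a}\Big).
\]
Hence $|\int du\,e^{-i\Delta u/a}I(u)|=|\tilde B(\Delta/a)|$, which gives the lower bound in Eq.~\eqref{eq:Vt}. If $h((u-s)/a)$ is replaced by $h(u/a)$, then $\int du\,|I|$ becomes exactly $|\tilde B(\Delta/a)|$. The replacement costs at most $2h(0)\int ds\,B(s)|s|/a$, which gives the upper bound.

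To prove Eq.~\eqref{eq:Vmax}, replace $g_j(z)$ in Eq.~\eqref{eq:Psi} by $g_j(z')$, where $z'=(w-s_0)/b=z+(s-s_0)/b$. Call the resulting unit vector $\Psi'_j$. From $(\sqrt x-\sqrt y)^2\le|x-y|$ we have $\|g_j(\cdot+\zeta)-g_j\|\le\sqrt{2h(0)|\zeta|}+\Delta_j|\zeta|$ for any shift $\zeta$. Therefore
\[
 \|\Psi_j-\Psi_j'\|\le\sqrt{2h(0)\sigma_\pi/|b|}+\Delta_j\sigma_\pi/|b| .
\]
By Eq.~\eqref{eq:trace}, the replacement changes $\varrho$ in trace norm by at most the sum of these two bounds. Now $u-s_0-az'=(1-a/b)(s-s_0)$. At fixed $w$ the vector $\Psi'_j$ is thus $|b|^{-1/2}g_j(z')$ times a normalized packet $|u_0\rangle$ that depends only on $u_0=s_0+az'$, and not on $j$. Integrating over $dw=|b|\,dz'$ and averaging over $s_0$ we obtain
\[
 \varrho'=\int du_0\,I_0(u_0)\,|u_0\rangle\langle u_0| ,
\]
where $I_0$ is Eq.~\eqref{eq:I} with $B_0$ in place of $B$. Finally, $\|\varrho'\|_1\le\int du\,|I_0|\le V_t+\int ds\,|B-B_0|$.
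\end{proof}

Pions that give $E=200$\,MeV on the axis have $a=0.0454$, $|b|=0.035$ and $l_d=25.6$\,m. For $\ell=50$\,m, a smooth nanosecond bunch and the estimate $\sigma_\pi\lesssim10^{-4}$\,cm~\cite{AHS}, Eq.~\eqref{eq:Vmax} shows that no measurement improves on the arrival time by more than $0.004$.

For a Gaussian bunch,
\begin{equation}\label{eq:gauss}
 \tilde B(\Delta/a)=\exp\Big[-2\pi^2\frac{\sigma_\text{eff}^2}{\Lo^2}\Big],\qquad\sigma_\text{eff}=\frac{v\,\sigma_t}{1-v}.
\end{equation}
This has the form of the damping factor of Ref.~\cite{Zhuridov}, with the source size replaced by $\sigma_\text{eff}$. A Gaussian time resolution of the detector is added to $\sigma_t$ in quadrature. Table~\ref{tab} evaluates Eqs.~\eqref{eq:V0} and \eqref{eq:gauss}. Its first and last rows use energies and splittings from Ref.~\cite{Zhuridov}, and the two bunch widths are those discussed for the Fermilab Main Injector in Ref.~\cite{Ganguly}. In muon decay the unobserved pair acts as a recoil particle of variable mass~\cite{Jones}. Equations~\eqref{eq:I} and \eqref{eq:Vt} do not contain $b$, so they apply to this three-body decay as well.

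\begin{table}[tb]
\centering
\begin{tabular}{lcccc|ccc}
\hline
Parent & $E$ & $\Delta m^2$ & $\Lo$ & $\ell$ & $V_0$ & \multicolumn{2}{c}{$\tilde B(\Delta/a)$}\\
 & (MeV) & (eV$^2$) & (m) & (m) & & $\sigma_t=1$\,ns & $0.35$\,ns\\
\hline
$\pi$ & 200 & 5 & 99.2 & 50 & 0.70 & 0.92 & 0.99\\
$\pi$ & 200 & 10 & 49.6 & 50 & 0.29 & 0.70 & 0.96\\
$\pi$ & 200 & 30 & 16.5 & 50 & 0.10 & 0.04 & 0.68\\
$\mu$, 200\,MeV$/c$ & 30 & 1 & 74.4 & 74.4 & 0.01 & 0.98 & 1.00\\
\hline
\end{tabular}
\caption{Visibility $V_0$ of the time-integrated oscillation and visibility $\tilde B(\Delta/a)$ of the beat, for a collinear beam and ideal energy resolution. The time-resolved visibility $V_t$ is at least the larger of the two.}
\label{tab}
\end{table}

These results give two tests with a fixed pipe. The first is a scan of the transition. By Eq.~\eqref{eq:I}, the cut $u<a\ell'$ multiplies $h(z)$ by $\int_{-\infty}^{a(\ell'-z)}ds\,B(s)$, which is a step at $z=\ell'$ with width $\sigma_\text{eff}$. One data set therefore contains the experiments with all shorter pipes, at this resolution.

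The second test is the reversal. In the $3+1$ scheme, with $\Delta m^2=\Delta m_{41}^2$ and $\mathcal A=\sin^22\theta_{\alpha\alpha}$, the delays of the surviving $\nu_\alpha$ have the distribution
\begin{equation}
 R(u)=\int dz\,h(z)B(u-az)\Big[1-\frac{\mathcal A}2+\frac{\mathcal A}2\cos\Delta(L-z)\Big].
\end{equation}
Its Fourier component at the beat frequency is
\begin{equation}\label{eq:beat}
 \tilde R(\Delta/a)=\tilde B(\Delta/a)\Big[\frac{\mathcal A}4e^{i\Delta L}+\Big(1-\frac{\mathcal A}2\Big)\tilde h(\Delta)+\frac{\mathcal A}4e^{-i\Delta L}\tilde h(2\Delta)\Big].
\end{equation}
The middle term is present without interference and must be calculated from the decay profile. For a long source it vanishes together with the last term, while the first term remains. With a Gaussian bunch, the mean of $\cos(\Delta u/a-\Delta L)$ over $\mathcal N$ events then has expectation at least $\mathcal A\tilde B/4$ and variance at most $1/\mathcal N$. Hence $\mathcal N=400/(\mathcal A\tilde B)^2$ events give an expected statistical significance of at least $5\sigma$, without knowledge of the flux normalization. By Eq.~\eqref{eq:V0}, the number of events needed to see the oscillating part of the time-integrated rate grows at least as the square of the source length.

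The numbers above are idealized and are not a sensitivity forecast. Successive bunches should be separated by more than $a\ell$, which is 7.6\,ns for the pion entries. A relative momentum spread $\delta_p$ and a divergence $\vartheta_\pi$ of the parents lengthen the bunch. They add about $\ell\,[(1+v)\delta_p+\vartheta_\pi^2/2(1-v)]$ to $T/a$, so a large gain requires a collimated beam with a selected momentum. As in Ref.~\cite{Zhuridov}, a test at an accelerator also requires a sterile neutrino, whose mixing is now strongly constrained~\cite{limits}. The theorems themselves hold for any mixing.

We conclude that the localization condition for recoverable oscillations is Eq.~\eqref{eq:cond}. The averaging caused by a long decay pipe can be reversed by timing the neutrinos of a sufficiently short bunch.

\end{document}
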